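\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bags}{\mathcal{B}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Scheduling on a Stochastic Number of Machines\\ by Plain Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs are to be packed into bags that will later be scheduled, unopened, on a random number of identical machines. Buchem, Eberle, Kasuya Rosado, Schewior, and Wiese [APPROX 2024] gave PTASs for (i) minimizing the expected maximum load and (ii) maximizing the expected minimum load. The second one requires two dynamic programs over many scales. We give a short, self-contained proof of both results with a single enumeration algorithm. The key is an exchange argument for objective (ii): in some near-optimal solution, every bag with at least two jobs has size $\bigO(\opt/\eps)$. Hence only one scale has to be guessed, and neither dynamic nor integer programming is needed.
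\end{abstract}

\section{Introduction}

In the model of Stein and Zhong~\cite{SZ}, jobs must be grouped before it is known how many machines will process them. The jobs are first packed into $M$ bags. Then $m\le M$ identical machines become available, and each bag goes to one machine in one piece. Buchem et al.~\cite{BEKSW} studied the case that $m$ is drawn from a known distribution and the bags should be optimal in expectation. They gave polynomial-time approximation schemes (PTASs) for minimizing the maximum load (makespan) and for maximizing the minimum load (Santa Claus).

Their two schemes differ greatly in difficulty. For makespan, no bag of an optimal solution is larger than the optimal value $\opt$, and one can enumerate rounded bag sizes. For Santa Claus, the minimum load may lie on a different scale for each $m$. They first reduce to polynomially bounded processing times, using a shifting argument and a dynamic program. A second dynamic program then builds the bags scale by scale.

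Epstein and Levin~\cite{EL} improved both results to efficient PTASs, in which the degree of the running time does not depend on $\eps$. For makespan, they round bags and jobs, guess an approximate histogram of the scenario values, and solve an integer program with Lenstra's algorithm. Their Santa Claus scheme also ends in such a program and requires further steps.

In this paper we show that, for a PTAS, one elementary algorithm handles both objectives. We prove the theorems of~\cite{BEKSW} in full and use no external result. We do not recover the faster running times of~\cite{EL}.

\subsection{Our Contribution and Techniques}

We begin with the easier objective.

\begin{theorem}[\cite{BEKSW}]\label{thm:makespan}
Minimizing the expected maximum machine load over all packings of the jobs into $M$ bags admits a PTAS.
\end{theorem}

We guess $\opt$ up to a factor of two and give each job of size well above $\opt/\eps$ its own bag. After we glue tiny jobs together and round, there are only constantly many ways to fill a bag of size $\bigO(\opt/\eps)$. We try all multiplicities of these ways. To evaluate a candidate on $m$ machines, we run the same enumeration once more, with the bags in the role of jobs.

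The ingredients of this algorithm are known. Enumerating candidates, evaluating each scenario separately, and treating small bags as sand is the approach of~\cite{BEKSW} for makespan. Merging small bags and small jobs in pairs, at the thresholds $\eps\opt$ and $\eps^2\opt$, is taken from the makespan scheme in~\cite{EL}. Rounding and configurations go back to the deterministic schemes~\cite{HS,Woe,AAWY}. Our point is that the same algorithm proves the harder theorem.

\begin{theorem}[\cite{BEKSW}]\label{thm:santa}
Maximizing the expected minimum machine load over all packings of the jobs into $M$ bags admits a PTAS.
\end{theorem}

Here a bag can be arbitrarily larger than $\opt$, because a single job can be. We show that single jobs are the only obstacle (Lemma~\ref{lem:compact}). Let $L=2\opt/\eps$. Whenever a bag can spare a job and keep size at least $L$, we move that job to a new bag and merge the two smallest bags. Scenarios with minimum load at most $L$ lose nothing, since the job is not missed and can stand in for the smallest bag. All other scenarios lose at most an $\eps$-fraction in total, since merged bags have size at most $\eps L$ and act as sand. In the end, every bag is a single job or has size below $2L$.

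This lemma replaces the shifting argument and both dynamic programs of~\cite{BEKSW}. The scenario values may still span many scales, but this now affects only the evaluation, which treats each scenario on its own.

\subsection{Further Related Work}

For deterministic $m$, PTASs are due to Hochbaum and Shmoys~\cite{HS} for makespan and to Woeginger~\cite{Woe} for Santa Claus. In that setting it is standard to give very large jobs their own machines, after which the remaining loads are comparable~\cite{AAWY}. Lemma~\ref{lem:compact} is an analogue for bags that must serve all values of $m$ at once. We have not checked whether a similar size bound is implicit in the Santa Claus analysis of~\cite{EL}, so our claim is the short proof rather than priority for such a bound.

A separate line of work compares the bags with the best schedule of the individual jobs, in the worst case over the machines. It covers identical machines~\cite{SZ}, unknown speeds~\cite{EHMNSS}, predicted speeds~\cite{BOSW}, and total completion time~\cite{BMW}. In particular, Balkanski et al.~\cite{BOSW} also rebalance the largest bag with at least two jobs against the smallest bag, in order to obtain robustness for makespan.

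\section{Preliminaries}\label{sec:prelim}

An instance consists of a set $J$ of $n$ jobs with processing times $p_j$, a number $M$, and probabilities $q_1,\dots,q_M$ that sum to $1$. After scaling and setting aside jobs of length zero, the $p_j$ are positive integers. The \emph{size} of $X\subseteq J$ is $p(X):=\sum_{j\in X}p_j$. A \emph{solution} $\bags$ is a partition of $J$ into $M$ possibly empty \emph{bags}; we pad smaller partitions with empty bags.

A \emph{schedule} of $\bags$ in \emph{scenario} $m$ assigns each bag to one of $m$ machines. The \emph{load} of a machine is the total size of its bags. Let $\opt(\bags,m)$ be the best value of such a schedule: the least maximum load for makespan, and the greatest minimum load for Santa Claus. The objective is
\[
  \val(\bags):=\sum_{m=1}^M q_m\opt(\bags,m).
\]
We fix an optimal solution $\bags^*$ and write $\opt:=\val(\bags^*)$. If $n\le M$, one bag per job is optimal, as it allows every schedule of the jobs. If $n>M$, then $1\le\opt\le p(J)$ for both objectives.

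We fix a rational $\eps\in(0,\frac1{20}]$ and aim for the ratio $1+\bigO(\eps)$, which suffices after rescaling $\eps$. We call a solution \emph{compact} if each of its bags with at least two jobs has size at most $4\opt/\eps$.

We use two simple tools. To \emph{merge} a family of disjoint job sets \emph{at threshold $s$}, we replace two members of size at most $s$ by their union for as long as this is possible. Afterwards, at most one member has size at most $s$, and every member of size greater than $2s$ is an original one. The second tool is the folklore fact that small pieces can be poured like sand; see Appendix~\ref{app:prelim} for the proof.

\begin{lemma}\label{lem:sand}
Let $s>0$, and let $\{S_1,\dots,S_r\}$ and $\mathcal G$ be partitions of the same set of jobs. Suppose that each member of $\mathcal G$ of size greater than $s$ is contained in some $S_i$. Then the members of $\mathcal G$ can be distributed, unsplit, into sets $S'_1,\dots,S'_r$ with $|p(S'_i)-p(S_i)|\le s$ for all $i$.
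\end{lemma}

\section{Minimizing the maximum machine load}\label{sec:makespan}

In this section we describe the algorithm and prove Theorem~\ref{thm:makespan}. The algorithm and the three lemmas apply to both objectives, so that we can reuse them in Section~\ref{sec:santa}.

\subsection{Algorithm}

\paragraph{Guessing phase.}
Given $J$ and $M$, we compute a list of solutions, called \emph{candidates}. If $n\le M$, the only candidate has one bag per job. Otherwise, for each $T\in\{1,2,4,\dots\}$ with $T<2p(J)$, we set
\[
  U:=4T/\eps,\qquad \delta:=\eps^2T,
\]
and do the following.
\begin{enumerate}
\item Call a job \emph{huge} if $p_j>U$. Let $h$ be the number of huge jobs, and give each its own bag.
\item Merge the other jobs, viewed as singletons, at threshold $\delta$. Call the resulting sets \emph{blocks}. Two blocks are in the same \emph{class} if their sizes have the same value of $\lfloor\log_{1+\eps}(\cdot)\rfloor$.
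\item A \emph{configuration} prescribes a number of blocks from each class, at most $5/\eps^3$ in total. Enumerate all multisets of at most $M-h$ configurations that together use up each class exactly. For each multiset, fill one bag per configuration, choosing arbitrarily among the unused blocks of a class. These bags and the $h$ bags from step~1 form a candidate.
\end{enumerate}

\paragraph{Evaluation phase.}
For each candidate $\bags$ and each scenario $m$, we run the guessing phase again, with the nonempty bags of $\bags$ as jobs and with $m$ in place of $M$. Each resulting partition into $m$ sets is a schedule of $\bags$ on $m$ machines. Let $z(\bags,m)$ be the best value among these schedules. We return a candidate $\bags$ for which $\sum_m q_m z(\bags,m)$ is best.

\subsection{Analysis}

We bound the running time, show that the list approximates every compact solution, and deduce the approximation ratio. The formal proofs are in Appendix~\ref{app:makespan}.

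All blocks but one have sizes in $(\delta,U]$, and the ratio $U/\delta$ is constant. This bounds the number of configurations.

\begin{lemma}\label{lem:time}
For fixed $\eps$, the algorithm runs in polynomial time.
\end{lemma}

Next, consider a solution in which only single jobs exceed $U$. After merging its bags at threshold $\eps T$, a change of $\bigO(\delta)$ is a small relative error for all bags but one. We can therefore rebuild the bags from blocks.

\begin{lemma}\label{lem:candidate}
Let $n>M$, let $T$ be one of the enumerated values, and let $\bags$ be a solution whose bags with at least two jobs have size at most $4T/\eps$. Then some candidate $\hat\bags$ has the following property. For every $m$ and every schedule of $\bags$ with loads $x_1,\dots,x_m$, there is a schedule of $\hat\bags$ with loads $\hat x_1,\dots,\hat x_m$ such that
\[
  |\hat x_i-x_i|\le 4\eps(x_i+T)\qquad\text{for all }i.
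\]
\end{lemma}

For $T\approx\opt$, this error costs only $\bigO(\eps)\opt$ in expectation. Scheduling given bags on $m$ machines is itself an instance of our problem, with a one-point distribution. Hence the same bound shows that the evaluation phase is accurate.

\begin{lemma}\label{lem:ratio}
Fix either objective. Suppose that every instance with $n>M$ has a compact solution $\bags$ with $|\val(\bags)-\opt|\le\eps\opt$. Then the algorithm returns a solution of value at most $(1+14\eps)^2\opt$ for makespan, or at least $(1-14\eps)^2\opt$ for Santa Claus, respectively.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:makespan}.}
Every $B\in\bags^*$ satisfies $p(B)\le\opt(\bags^*,m)$ for all $m$, and so $p(B)\le\opt$. Thus $\bags^*$ is compact, and Lemmas~\ref{lem:time} and~\ref{lem:ratio} apply. \qed

\section{Maximizing the minimum machine load}\label{sec:santa}

We now turn to the Santa Claus objective. By Lemma~\ref{lem:ratio}, it remains to show that a near-optimal compact solution exists. The procedure below serves only the analysis.

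\begin{lemma}\label{lem:compact}
If $n>M$, there is a compact solution $\bags$ with $\opt(\bags,m)\ge(1-\eps)\opt(\bags^*,m)$ for every scenario $m$.
\end{lemma}

\begin{proof}
Let $L:=2\opt/\eps$. Starting from $\bags^*$, we repeat the following step as long as some bag $B$ contains a job $j$ with $p(B\setminus\{j\})\ge L$.
\begin{quote}
Split $B$ into $B\setminus\{j\}$ and $\{j\}$. Among the $M+1$ bags now present, let $A$ be the smallest and $A'$ the second smallest, breaking ties arbitrarily. Replace them by $A\cup A'$.
\end{quote}
In every step we have $p(A')\le\opt$. Otherwise, all $M$ bags after the step would be larger than $\opt$. They would give a minimum load above $\opt$ in every scenario, contradicting the optimality of $\bags^*$. Hence
\begin{equation}\label{eq:small}
  p(A\cup A')\le 2\opt=\eps L.
\end{equation}

\emph{Compactness.} Consider the sum of $|X|-1$ over all bags $X$ of size at least $L$. Splitting decreases it by one, and by~\eqref{eq:small} merging does not affect it. So the procedure stops with some solution $\bags$. If $B\in\bags$ contains two distinct jobs $j$ and $j'$, then
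\[
  p(B)\le p(B\setminus\{j\})+p(B\setminus\{j'\})<2L=4\opt/\eps .
\]
Thus $\bags$ is compact. Now fix a scenario $m$ and let $v:=\opt(\bags^*,m)$.

\emph{Case $v>L$.} By~\eqref{eq:small}, every bag of $\bags$ of size greater than $\eps L$ arose from a bag of $\bags^*$ by splitting alone, and is thus contained in it. We apply Lemma~\ref{lem:sand} with $\mathcal G=\bags$ and $s=\eps L$, where $S_i$ is the set of jobs on machine $i$ in an optimal schedule of $\bags^*$. This gives $\opt(\bags,m)\ge v-\eps L\ge(1-\eps)v$.

\emph{Case $v\le L$.} We show that each step preserves the existence of a schedule with all loads at least $v$. Take such a schedule before the step and remove $j$ from its machine. All loads are still at least $v$, because that machine keeps $B\setminus\{j\}$, which has size at least $L\ge v$. It remains to place $\{j\}$ and to bring $A$ and $A'$ onto one machine.
\begin{itemize}
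\item If $\{j\}$ is one of $A$ and $A'$, we put it on the machine of the other.
\item Otherwise $p_j\ge p(A)$. We put $\{j\}$ in the place of $A$, and put $A$ on the machine of $A'$.
\end{itemize}
Neither operation decreases any load. Hence $\opt(\bags,m)\ge v$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:santa}.}
The compact solution of Lemma~\ref{lem:compact} has value at least $(1-\eps)\opt$, so Lemmas~\ref{lem:time} and~\ref{lem:ratio} apply. \qed

\section{Conclusion}

We have shown that, apart from bags holding a single job, both objectives require only bags of size $\bigO(\opt/\eps)$. One enumeration therefore gives both PTASs of~\cite{BEKSW}. It would be interesting to know whether the exchange argument also shortens the efficient scheme of~\cite{EL}, and whether it has a counterpart for machines with random speeds.

\begin{thebibliography}{AAWY98}

\bibitem[AAWY98]{AAWY}
N.~Alon, Y.~Azar, G.~J. Woeginger, and T.~Yadid.
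Approximation schemes for scheduling on parallel machines.
\emph{Journal of Scheduling}, 1(1):55--66, 1998.

\bibitem[BEK$^+$24]{BEKSW}
M.~Buchem, F.~Eberle, H.~K. Kasuya Rosado, K.~Schewior, and A.~Wiese.
Scheduling on a stochastic number of machines.
In \emph{APPROX/RANDOM 2024}, LIPIcs 317, pages 14:1--14:15. arXiv:2407.15737.

\bibitem[BMW26]{BMW}
M.~Buchem, N.~Megow, and M.~Weber.
Speed-robust scheduling for total completion time.
arXiv:2611.20795, 2026.

\bibitem[BOSW25]{BOSW}
E.~Balkanski, T.~Ou, C.~Stein, and H.-T. Wei.
Scheduling with speed predictions.
\emph{Theory of Computing Systems}, 2025.

\bibitem[EHM$^+$23]{EHMNSS}
F.~Eberle, R.~Hoeksma, N.~Megow, L.~N\"olke, K.~Schewior, and B.~Simon.
Speed-robust scheduling: sand, bricks, and rocks.
\emph{Mathematical Programming}, 197, 2023.

\bibitem[EL25]{EL}
L.~Epstein and A.~Levin.
Efficient approximation schemes for scheduling on a stochastic number of machines.
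In \emph{STACS 2025}, LIPIcs 327, article 31. arXiv:2409.10155.

\bibitem[HS87]{HS}
D.~S. Hochbaum and D.~B. Shmoys.
Using dual approximation algorithms for scheduling problems: theoretical and practical results.
\emph{Journal of the ACM}, 34(1):144--162, 1987.

\bibitem[SZ20]{SZ}
C.~Stein and M.~Zhong.
Scheduling when you do not know the number of machines.
\emph{ACM Transactions on Algorithms}, 16(1), 2020.

\bibitem[Woe97]{Woe}
G.~J. Woeginger.
A polynomial-time approximation scheme for maximizing the minimum machine completion time.
\emph{Operations Research Letters}, 20(4):149--154, 1997.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:sand}}

Put each member of size greater than $s$ into $S'_i$, where $S_i$ is the set containing it. Let $d_i\ge0$ be the total size of the jobs of $S_i$ not yet placed. The remaining members have total size $D=\sum_i d_i$.

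Cut $[0,D)$ into half-open intervals in two ways: once with lengths $d_1,\dots,d_r$, and once with the sizes of the remaining nonempty members as lengths. Put such a member into $S'_i$ if its left endpoint lies in the $i$-th interval $[a,a+d_i)$ of the first cutting. The members assigned to $i$ in this way lie within $[a,a+d_i+s)$ and cover $[a+s,a+d_i)$. Their total size therefore differs from $d_i$ by at most $s$. \qed

\section{Proofs for Section~\ref{sec:makespan}}\label{app:makespan}

\subsection{Proof of Lemma~\ref{lem:time}}

There are at most $\log_2p(J)+2$ values of $T$. For each of them, all blocks but at most one have sizes in $(\delta,U]$, where $U/\delta=4/\eps^3$. So the number of classes, and hence the number of configurations, is bounded by some $c$ that depends only on $\eps$. There are at most $(M+1)^c$ multisets to try, and the guessing phase takes polynomial time. The evaluation phase repeats it $M$ times per candidate, with at most $M$ jobs of total size $p(J)$ and at most $M$ bags. \qed

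\subsection{Proof of Lemma~\ref{lem:candidate}}

Merge the bags of $\bags$ at threshold $\eps T$ and call the result $\bags'$. Each huge job is alone in its bag in $\bags$, and remains so in $\bags'$. Let $B_1,\dots,B_r$ be the other bags of $\bags'$. Then $r\le M-h$, each $B_k$ has size at most $U$, and all but at most one have size greater than $\eps T$.

Every block of size greater than $2\delta$ is a single job. By Lemma~\ref{lem:sand}, we can thus distribute the blocks into bags $C_1,\dots,C_r$ with $|p(C_k)-p(B_k)|\le2\delta$. As at most one block has size at most $\delta$, each $C_k$ contains at most $(U+2\delta)/\delta+1\le5/\eps^3$ blocks. So the configurations of $C_1,\dots,C_r$ form one of the enumerated multisets.

Let $\hat\bags$ be the candidate built from this multiset, and let $\hat B_k$ be its bag corresponding to $C_k$. Sizes within a class differ by a factor of at most $1+\eps$, so $|p(\hat B_k)-p(C_k)|\le\eps p(C_k)$. Consequently,
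\begin{equation}\label{eq:bag}
  |p(\hat B_k)-p(B_k)|\le 2\delta+\eps\bigl(p(B_k)+2\delta\bigr)\le\eps p(B_k)+3\delta .
\end{equation}
For all but at most one $k$ we have $\delta<\eps p(B_k)$, and then the right-hand side is at most $4\eps p(B_k)$.

Now take a schedule of $\bags$ with loads $x_i$. Every bag of $\bags'$ of size greater than $2\eps T$ is a bag of $\bags$. Applied to the job sets of the machines, Lemma~\ref{lem:sand} gives a schedule of $\bags'$ with loads $y_i$ such that $|y_i-x_i|\le2\eps T$. Replace each $B_k$ by $\hat B_k$ to obtain a schedule of $\hat\bags$ with loads $\hat x_i$. Summing~\eqref{eq:bag} over the bags on machine $i$ yields $|\hat x_i-y_i|\le4\eps y_i+3\delta$. Therefore
\[
  |\hat x_i-x_i|\le 2\eps T+4\eps(x_i+2\eps T)+3\eps^2T=4\eps x_i+(2+11\eps)\eps T\le4\eps(x_i+T).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:ratio}}

We first claim that, for every instance, the guessing phase produces a candidate $\hat\bags$ with
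\begin{equation}\label{eq:good}
  |\val(\hat\bags)-\opt|\le14\eps\opt .
\end{equation}
This is clear if $n\le M$. Otherwise, some enumerated $T$ satisfies $\opt\le T<2\opt$, so Lemma~\ref{lem:candidate} applies to the compact solution $\bags$ from the hypothesis. We use it for an optimal schedule of $\bags$ in each scenario and take expectations. This gives
\begin{align*}
  \val(\hat\bags)&\le(1+4\eps)\val(\bags)+4\eps T\le(1+14\eps)\opt &&\text{for makespan,}\\
  \val(\hat\bags)&\ge(1-4\eps)\val(\bags)-4\eps T\ge(1-14\eps)\opt &&\text{for Santa Claus,}
\end{align*}
which proves~\eqref{eq:good}.

Next, fix a candidate $\mathcal C$ and a scenario $m$. Consider the instance whose jobs are the nonempty bags of $\mathcal C$, which allows $m$ bags, and which has $m$ machines with probability $1$. In this instance, one bag per machine is always an optimal schedule. The value of a solution is thus its value as a schedule of $\mathcal C$, and the optimum is $\opt(\mathcal C,m)$. Applying~\eqref{eq:good} to this instance shows that
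\[
  |z(\mathcal C,m)-\opt(\mathcal C,m)|\le14\eps\opt(\mathcal C,m).
\]
Moreover, $z(\mathcal C,m)$ is the value of an actual schedule, so it is never better than $\opt(\mathcal C,m)$.

Let $\mathcal A$ be the returned candidate. For Santa Claus, we conclude that
\[
  \val(\mathcal A)\ge\sum_m q_m z(\mathcal A,m)\ge\sum_m q_m z(\hat\bags,m)\ge(1-14\eps)\val(\hat\bags)\ge(1-14\eps)^2\opt .
\]
For makespan, the same chain holds with all inequalities reversed and $1+14\eps$ in place of $1-14\eps$. \qed

\end{document}
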